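\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\im}{Im}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1}\ \ }%
  {\hspace{4mm}$\square$\par\medskip}
\newenvironment{ex}[1]{\par\medskip\noindent{\bf Example #1}\ \ }{\par\medskip}

\begin{document}
\title{On the maximum nilpotent orbit meeting a centralizer:\\
a short proof of Oblak's recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Among the Jordan partitions of the nilpotent matrices commuting with a
given nilpotent matrix there is a largest one. Oblak conjectured, and
Basili proved, that a greedy recursion computes it. We give a short,
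self-contained proof over any infinite field. We show that the sum of all
but the first $j$ parts of this partition is the least size obtainable by
deleting $j$ pairs of adjacent terms from the sequence of multiplicities
of the given Jordan blocks. One inequality is an average over lattice
paths, the other a specialization of a three-term recurrence.

\smallskip\noindent
{\em Keywords:} commuting nilpotent matrices, Jordan type, Oblak process.
\end{abstract}

\section{Introduction}
Throughout, $K$ is an infinite field, $\N=\{0,1,2,\ldots\}$, and $J$ is a
nilpotent $n\times n$ matrix over $K$. The partition of a nilpotent matrix
lists the orders of its Jordan blocks in weakly decreasing order, followed
by zeros when convenient. We write $B$ for the partition of $J$, $|B|=n$
for its size, and $\cN_B$ for the set of nilpotent matrices commuting with
$J$. Partitions of $n$ are ordered by dominance, which corresponds to
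inclusion of orbit closures:
$$\lambda\le\mu\quad\Longleftrightarrow\quad
\sum_{i>j}\lambda_i\ \ge\ \sum_{i>j}\mu_i\quad\mbox{for all }j\in\N .$$
The partitions of the elements of $\cN_B$ have a maximum
$Q(B)=(\omega_1,\omega_2,\ldots)$. This is usually deduced from the
irreducibility of $\cN_B$ \cite{Bas03}; it will also come out of our
proof. If $B$ is empty, so is $Q(B)$.

Let $f_p$ be the number of parts of $B$ equal to $p$, and for $a\ge1$ put
$$w(a)=af_a+(a+1)f_{a+1}+2\sum_{p>a+1}f_p .$$
Oblak \cite{Obl} proved, in characteristic zero, that $\omega_1$ is the
maximum of $w$. She conjectured the following statement, which is the main
theorem of Basili's paper \cite[Theorem 1.2]{Bas12}.

\begin{theorem}\label{main}
Let $n\ge1$ and let $a\ge1$ be any integer at which $w$ is maximal. Form
$\widehat B$ from $B$ by removing the parts equal to $a$ or $a+1$ and
subtracting $2$ from every larger part. Then
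$$Q(B)=\big(w(a),\,Q(\widehat B)\big).$$
\end{theorem}

In \cite{Bas12} the maximum is taken over the values $a=p-1$ with $p$ a
part of $B$, where $f_0=0$. That formulation is contained in ours. Indeed,
$a=0$ gives the same $w(a)$ and $\widehat B$ as $a=1$. Moreover the two
maxima agree: if $a\ge1$ and $f_{a+1}=0$, then $w(a)\le w(p-1)$, where $p$
is the largest part not exceeding $a$, or the smallest part if all parts
exceed $a$.

Basili's argument \cite{Bas12,Bas17} studies the generic element of a
maximal nilpotent subalgebra of the centralizer, and shows that its
partition depends only on which entries vanish. Khatami \cite{Kha} proved
that the output of the recursion is independent of the choices, by
expressing it through special unions of chains, called $U$-chains, in a
poset attached to $B$. Iarrobino and Khatami \cite{IK} proved that this
output is at most $Q(B)$, by showing that a determinant attached to a
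$U$-chain is not zero. The simplest complete proof previously known to us
is that of Irving, Ko\v{s}ir and Mastnak \cite{IKM}. Using Shayman's theory
of invariant subspaces, they find the partition of $J$ on the image of a
generic commuting nilpotent matrix. This expresses $Q(B)$ through the Burge
correspondence, and a separate analysis then relates that correspondence to
the recursion. Their method also describes the fibres of $Q$, which we do
not consider; see the survey \cite{Kos}.

The proof below uses none of these results, and no description of the
centralizer. Its prerequisites are the Jordan and Smith normal forms. Let
$\cS_j$ be the family of sets of positive integers which are unions of $j$
disjoint pairs $\{b,b+1\}$. For $S\in\cS_j$, strike out of
$(f_1,f_2,\ldots)$ the terms with index in $S$ and close the gaps. The
result is the sequence of multiplicities of a partition $B_S$; for
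instance $\widehat B=B_{\{a,a+1\}}$. Put
$$m_j(B)=\min_{S\in\cS_j}|B_S| .$$
We shall prove that
\begin{equation}\label{formula}
\sum_{i>j}\omega_i=m_j(B)\qquad\mbox{for all }j\in\N .
\end{equation}
This is Khatami's $U$-chain form of the conjecture, written in terms of
multiplicities. Section 2 shows that the numbers $m_j(B)$ obey the
recursion; it follows her exchange argument, with a shorter verification.
Section 3 proves the inequality $\ge$ in (\ref{formula}), the half left
open in \cite{IK}, by a direct count. Section 4 gives a new proof of the
inequality $\le$, which is the theorem of \cite{IK}.

\section{The numbers $m_j(B)$}
In this section $a$ and $\widehat B$ are as in Theorem \ref{main}, and
$j\ge1$. The next lemma is Khatami's replacement result
\cite[Section 1]{Kha}.

\begin{lemma}\label{exchange}
The minimum $m_j(B)$ is attained at a set containing $a$ and $a+1$.
\end{lemma}
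\begin{pf}
Put $g_p=f_p+f_{p+1}$ and
$$w_h(b)=w(b)-hg_b=(b-h)g_b+\sum_{p>b}g_p .$$
Let a minimizing set $S$ consist of the pairs $\{b_i,b_i+1\}$, with
$b_1<\cdots<b_j$. Strike them out from left to right. When its turn comes,
the $i$-th pair has moved $2(i-1)$ places to the left, so
\begin{equation}\label{loss}
n-|B_S|=\sum_{i=1}^j w_{2(i-1)}(b_i).
\end{equation}
Suppose $\{a,a+1\}\not\subseteq S$. Let $i$ be the largest index with
$b_i\le a+1$, or $i=1$ if there is none, and replace $b_i$ by $a$. The
pairs remain disjoint: an overlap would force $b_{i-1}=a-1$ and $b_i=a+1$,
whence $\{a,a+1\}\subseteq S$. Write $b=b_i$ and $h=2(i-1)$, so that
$h<b$. By (\ref{loss}) it suffices to show $w_h(b)\le w_h(a)$. For $i=1$
this is the maximality of $w(a)$, so we may assume $b\le a+1$.

If $b\le a$, choose $q$ with $g_q=\max(g_b,\ldots,g_a)$ and
$b\le q\le a$. Then
$$w_h(b)\le (q-h)g_q+\sum_{p>q}g_p=w(q)-hg_q\le w(a)-hg_a=w_h(a).$$
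If $b=a+1$, then $a(g_b-g_a)=w(b)-w(a)\le0$ and $h\le a$, so
$w_h(b)-w_h(a)=(a-h)(g_b-g_a)\le0$.
\end{pf}

\begin{proposition}\label{greedy}
$m_j(B)=m_{j-1}(\widehat B)$.
\end{proposition}
\begin{pf}
A set of $2j$ positive integers lies in $\cS_j$ exactly when its maximal
runs of consecutive integers all have even length. If a set contains $a$
and $a+1$, removing them and lowering the larger elements by $2$ shortens
one run by $2$ and preserves the other lengths. This gives a bijection
$S\mapsto T$ from the members of $\cS_j$ containing $a$ and $a+1$ onto
$\cS_{j-1}$, and $B_S=\widehat B_T$. Now apply Lemma \ref{exchange}.
\end{pf}

\section{The graph of an element of $\cN_B$}
Order $\N^2$ componentwise and give the point $(r,s)$ the {\em weight}
$f_{r+s+1}$. A {\em staircase} is a subset of $\N^2$ containing no two
points $(r,s)$, $(r',s')$ with $r<r'$ and $s<s'$. The following lemma is
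the main new step. Its proof ends by averaging over maximal chains, a
device borrowed from Sperner theory \cite{Lub,Kle}.

\begin{lemma}\label{stairs}
The complement in $\N^2$ of a union of $j$ staircases has total weight at
least $m_j(B)$.
\end{lemma}
\begin{pf}
Let $\delta=(1,1)$. For $z\in\N^2$ let $\ell(z)$ count those of the $j$
staircases which contain a point $\le z$, and put
$$\pi(z)=\min\{h\in\N:\ \ell(z+h\delta)\le h\},\qquad
z^*=z+\pi(z)\delta .$$
Since $\ell$ is weakly increasing and at most $j$, so is $\pi$. Hence
$z\mapsto z^*$ is strictly increasing on each line parallel to $\delta$,
and is therefore injective.

No staircase contains $z^*$. Indeed, let $h=\pi(z)$, so that
$\ell(z^*)\le h$. If $h=0$ the claim is clear. If $h>0$, the minimality of
$h$ gives $\ell(z^*-\delta)\ge h$; a staircase through $z^*$ has no point
$\le z^*-\delta$, and would force $\ell(z^*)>h$. So the complement has
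weight at least
$$W=\sum_{(r,s)\in\N^2}f_{r+s+1+2\pi(r,s)} .$$

For $0\le\theta<1$ and $p\ge1$ put
$$z_p(\theta)=\big(\lfloor p\theta\rfloor,\ p-1-\lfloor p\theta\rfloor\big),
\qquad \sigma_p(\theta)=\pi(z_p(\theta)).$$
Each of the $p$ points with $r+s+1=p$ equals $z_p(\theta)$ for $\theta$ in
an interval of length $1/p$. Thus
$$W=\int_0^1\sum_{p\ge1}p\,f_{p+2\sigma_p(\theta)}\ d\theta .$$
Fix $\theta$. As $\lfloor(p+1)\theta\rfloor-\lfloor p\theta\rfloor$ is $0$
or $1$, we have $z_p\le z_{p+1}$, so
$0\le\sigma_1\le\sigma_2\le\cdots\le j$. The positive integers not of the
form $p+2\sigma_p$ come in runs of lengths
$2\sigma_1,\,2(\sigma_2-\sigma_1),\ldots$, so they form a set $S\in\cS_i$
with $i\le j$. The integrand is $|B_S|$. Adding $j-i$ pairs of large
integers to $S$ does not change $B_S$, so the integrand is at least
$m_j(B)$.
\end{pf}

The {\em graph} of a matrix $A$ has the basis vectors as vertices, with an
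arrow $v\to v'$ when $v'$ has a nonzero coefficient in $Av$. A single
vertex counts as a path. We need the easy half of a theorem of Gansner
\cite{Gan} and Saks \cite{Sak}, which Oblak \cite{Obl} first applied to
this problem, and we recall its proof.

\begin{lemma}\label{paths}
Let $A$ be a strictly triangular $n\times n$ matrix with partition
$\lambda$, and let $0\le j<n$. Its graph contains $j$ directed paths whose
union misses exactly $d=\sum_{i>j}\lambda_i$ vertices.
\end{lemma}
\begin{pf}
By the Smith normal form, $y^d$ is the greatest common divisor of the
minors of order $n-j$ of $yI_n-A$. So the expansion of one of these minors
has a nonzero term of degree $d$. This term is a product of $n-j$ entries
in distinct rows and columns, exactly $d$ of them on the diagonal of
$yI_n-A$. The other entries give $n-d-j$ arrows among the remaining $n-d$
vertices, with at most one entering and one leaving each vertex. There are
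no directed cycles, so the arrows divide these vertices into exactly $j$
paths.
\end{pf}

\begin{proposition}\label{upper}
If $A\in\cN_B$ has partition $\lambda$, then
$\sum_{i>j}\lambda_i\ge m_j(B)$ for all $j\in\N$.
\end{proposition}
\begin{pf}
For $j\ge n$ the set $\{1,\ldots,2j\}$ shows that $m_j(B)=0$, so let
$j<n$. Take a Jordan basis for $J$. For each of its strings
$v,Jv,\ldots,J^{p-1}v$, place $J^rv$ at the point $(r,p-1-r)$. The vectors
placed at $(r,s)$ span a space $V_{r,s}$ of dimension $f_{r+s+1}$. As $A$
commutes with $J$,
\begin{equation}\label{filter}
AV_{r,s}\ \subseteq\ \im J^r\cap\ker J^{s+1}
=\bigoplus_{r'\ge r,\ s'\le s}V_{r',s'} .
\end{equation}
If the spaces $V_{r,s}$ are listed by increasing $s-r$, then $A$ is block
upper triangular, so its diagonal blocks are nilpotent. Change the basis
inside each $V_{r,s}$ to make $A$ strictly upper triangular, and take the
$j$ paths of Lemma \ref{paths}. By (\ref{filter}), along a path $r$ never
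decreases and $s$ never increases, so the points it visits form a
staircase. The paths miss every basis vector placed outside these $j$
staircases, and by Lemma \ref{stairs} there are at least $m_j(B)$ such
vectors.
\end{pf}

\section{The ideals $I(B,c)$}
We now construct an element of $\cN_B$ for which all these bounds are
attained. It is multiplication by $y$ on a quotient of $R=K[x,y]$ by two
polynomials. This choice is suggested by the theorem of Ko\v{s}ir and
Oblak \cite{KO} that $K[J,A]$ is a complete intersection for generic
$A\in\cN_B$. The polynomials are the classical continuants of a continued
fraction; for a related construction of graded complete intersections with
prescribed Jordan type, see \cite{AIK}.

Let $N\in\N$ be such that $f_p=0$ for $p>N$, and let $c\in K^N$. Define
$$e_{N+1}=0,\qquad e_N=1,\qquad
e_{p-1}=c_py^{f_p}e_p+xe_{p+1}\quad(p=N,\ldots,1),$$
and let $I(B,c)$ be the ideal $(e_0,xe_1)$ of $R$.

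\begin{lemma}\label{ideals}
These ideals have the following properties.
\begin{itemize}
\item[a)] $x^N\in I(B,c)$.
\item[b)] If no $c_p$ is zero, then $V=R/I(B,c)$ has dimension $|B|$, the
multiplications by $x$ and $y$ on $V$ are nilpotent, and the first of them
has partition $B$.
\item[c)] Let $S\in\cS_j$ be contained in $\{1,\ldots,N\}$, and let
$c_p=0$ for $p\in S$. If $c'$ is $c$ with these coordinates struck out,
then $I(B,c)=x^jI(B_S,c')$.
\end{itemize}
\end{lemma}
\begin{pf}
Put $I_p=(e_p,xe_{p+1})$, so that $I_0=I(B,c)$ and $I_N=R$. For $p\ge1$
the recurrence gives $I_p=(e_{p-1},e_p)$. Hence $xI_p\subseteq I_{p-1}$,
which proves a).

b) Modulo $x$, the polynomial $e_p$ is a nonzero scalar times
$y^{f_{p+1}+\cdots+f_N}$. So an equation
$x\gamma=\alpha e_{p-1}+\beta xe_p$ in $R$ forces $x\mid\alpha$, and then
$\gamma\in(e_{p-1},e_p)=I_p$. Thus $x\gamma\in I_{p-1}$ if and only if
$\gamma\in I_p$. By induction, $\gamma\mapsto x^p\gamma$ induces an
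isomorphism $R/I_p\cong x^pV$, and therefore
$$x^pV/x^{p+1}V\ \cong\ R/(x,e_p)\ \cong\ K[y]/(y^{f_{p+1}+\cdots+f_N})
\qquad(0\le p\le N).$$
Since $x^NV=0$, it follows that $y$ is nilpotent on $V$ and that $x$ has
exactly $f_{p+1}+\cdots+f_N$ Jordan blocks of order greater than $p$.

c) Removing one pair at a time, we may assume $S=\{b,b+1\}$. Let $e'_p$ be
the polynomials for $(B_S,c')$; then $e'_p=e_{p+2}$ for $p\ge b-1$. From
$c_b=c_{b+1}=0$ we get $e_b=xe_{b+2}=xe'_b$ and
$e_{b-1}=xe_{b+1}=xe'_{b-1}$. The remaining steps of the two recurrences
are the same, so $e_1=xe'_1$ and $e_0=xe'_0$.
\end{pf}

\begin{ex}{1}
For $B=(4,2,1)$ and $c=(t,t,1,1)$ we find $e_3=y$, $e_2=x+y$,
$e_1=ty(x+y)+xy$ and $e_0=tye_1+x(x+y)$. At $t=0$ the ideal becomes
$x\cdot(x+y,\,xy)$, and the second factor is the ideal belonging to
$B_{\{1,2\}}=(2)$.
\end{ex}

\begin{proposition}\label{lower}
Some $A\in\cN_B$ has a partition $\lambda$ with
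$\sum_{i>j}\lambda_i\le m_j(B)$ for all $j\in\N$.
\end{proposition}
\begin{pf}
Only $j<n$ needs attention. Take $N\ge n$ so large that each of these
minima $m_j(B)$ is attained at a subset of $\{1,\ldots,N\}$. For
$0\le k\le n$ and $c\in K^N$ put
$$d_k(c)=\dim R/\big(I(B,c)+(y^k)\big).$$
By Lemma \ref{ideals}\,a), this is the dimension of the cokernel of the
linear map
$$E^2\to E,\quad(\alpha,\beta)\mapsto\alpha e_0+\beta xe_1,
\qquad\mbox{where }E=R/(x^N,y^k).$$
The matrix of this map has entries polynomial in $c$. So $d_k$ takes its
least value wherever a certain minor, a nonzero polynomial in $c$, does
not vanish. As $K$ is infinite, there is a point $c$ with no zero
coordinate which minimizes all of $d_0,\ldots,d_n$. By Lemma
\ref{ideals}\,b), in a suitable basis of $R/I(B,c)$ multiplication by $x$
is $J$ and multiplication by $y$ is a matrix $A\in\cN_B$. Let $\lambda$ be
its partition.

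Fix $j<n$ and take $k=\lambda_{j+1}$. Then
$$d_k(c)=\dim\operatorname{coker}A^k=\sum_i\min(k,\lambda_i)
=jk+\sum_{i>j}\lambda_i .$$
Let $S\subseteq\{1,\ldots,N\}$ attain $m_j(B)$, and let $c^S$ have
coordinates $0$ on $S$ and $1$ elsewhere. By parts c) and b) of Lemma
\ref{ideals}, $I(B,c^S)=x^jI'$ for an ideal $I'$ with
$\dim R/I'=|B_S|=m_j(B)$. Consequently
$$d_k(c)\le d_k(c^S)\le\dim R/(x^j,y^k)+\dim x^jR/x^jI'=jk+m_j(B).$$
Comparing the last two displays gives the assertion.
\end{pf}

\section{The partition $Q(B)$}
The theorem now follows from the three propositions.
\medskip

\begin{pf}[Proof of Theorem \ref{main}]
{\em First step.} By Proposition \ref{upper}, the partition $\lambda$ of
Proposition \ref{lower} satisfies $\sum_{i>j}\lambda_i=m_j(B)$ for all $j$
and dominates the partition of every element of $\cN_B$. So $Q(B)$ exists
and (\ref{formula}) holds. This applies to every partition, trivially so
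to the empty one.

{\em Second step.} Since $|B_{\{b,b+1\}}|=n-w(b)$ for all $b\ge1$, we get
$\omega_1=n-m_1(B)=w(a)$.

{\em Third step.} For $j\ge1$, Proposition \ref{greedy} gives
$$\omega_{j+1}=m_j(B)-m_{j+1}(B)=m_{j-1}(\widehat B)-m_j(\widehat B).$$
By (\ref{formula}) for $\widehat B$, this is the $j$-th part of
$Q(\widehat B)$.
\end{pf}

\begin{ex}{2}
Let $B=(8,6,3,3,3,2,1)$. With a maximizing pair underlined at each stage,
the sequences of multiplicities are
$$(1,\underline{1,3},0,0,1,0,1),\quad(1,0,0,1,\underline{0,1}),\quad
(1,0,\underline{0,1}),\quad(\underline{1,0}).$$
Their sizes $26,11,5,1$ are $m_0(B),\ldots,m_3(B)$, and
$Q(B)=(15,6,4,1)$.
\end{ex}

\section{Other consequences of the proof}
In Proposition \ref{upper} commutation was used only to obtain
(\ref{filter}). We therefore recover Basili's result \cite[Section
4]{Bas12} that dropping the Toeplitz conditions on the blocks of the
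centralizer does not change the maximum orbit.

\begin{corollary}
$Q(B)$ is the maximum partition of a nilpotent matrix preserving all the
subspaces $\im J^r$ and $\ker J^s$.
\end{corollary}

Iarrobino and Khatami \cite[Section 1.2]{IK} asked whether, in the poset
attached to $B$, the $U$-chains have the largest size among all unions of
$j$ chains. Lemma \ref{stairs} gives a purely combinatorial proof that
they do. The elements of that poset are the Jordan basis vectors, and the
points of $\N^2$ occupied by a chain form a staircase. So $j$ chains cover
at most $n-m_j(B)$ elements. On the other hand, the size of the $U$-chain
attached in \cite{Kha} to $S\in\cS_j$ is the right side of (\ref{loss}),
whose maximum is $n-m_j(B)$.

\end{document}
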